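\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{irmk}[ithm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\defi}[1]{\textsf{#1}}

\title[Weak approximation on Calabi--Yau threefolds]{Weak approximation in a complete family of Calabi--Yau threefolds}
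\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eight points in the plane determine a pencil of cubics. The pairs of points on a common member of the pencil form, after a small resolution, a simply connected Calabi--Yau threefold, and these threefolds fill out an $8$-dimensional component of moduli. We prove that a positive proportion of the threefolds defined by eight rational points satisfy weak approximation over $\qq$. We also prove that every general one satisfies weak approximation away from a finite set of places. Both results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective variety over $\qq$. The closure of its rational points in its adelic points satisfies
\[\overline{Y(\qq)}\subseteq Y(\Ad_\qq)^{\Br}\subseteq Y(\Ad_\qq).\]
The variety satisfies \defi{weak approximation} if both inclusions are equalities. It satisfies \defi{weak weak approximation} if $Y(\qq)$ is dense in $\prod_{v\notin\Sigma}Y(\qq_v)$ for some finite set of places $\Sigma$.

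Hashimoto, Honigs, Lamarche and Vogt \cite{HHLV} showed that a transcendental Brauer class can make the second inclusion strict on a simply connected Calabi--Yau threefold. This paper concerns the first inclusion, that is, whether the Brauer--Manin obstruction is the only one. We prove that it is an equality for a positive proportion of the members of a complete family of such threefolds.

Equality is conjectured for rationally connected varieties and for K3 surfaces \cite[Conjectures 14.1.2 and 14.3.12]{CTS}. When the canonical class is trivial, there is no dominant rational map from projective space to supply points, and the literature mostly concerns weaker forms of density. Calabi--Yau threefolds with Zariski dense rational points over number fields were constructed in \cite{BHPT} and \cite{Suzuki}. For K3 surfaces, elliptic fibrations have been used to prove potential density \cite{BT}, the Hilbert property \cite{CZ17,Demeio,GM}, and density at a single prime in special cases \cite{SD}. We know of no earlier weak approximation theorem for a positive-dimensional complete family of Calabi--Yau threefolds.

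Our threefolds are among Schoen's fiber products \cite{Schoen}. Let $b=(b_1,\dots,b_8)$ be eight general points of $\pp^2(\qq)$, and let $F,G$ span the cubic forms vanishing at them. Blowing up the nine base points of this pencil gives a rational elliptic surface $S\to\pp^1$. We write $Y_b$ for the blow-up of $S\times_{\pp^1}S$ along the diagonal. It is birational to the hypersurface
\[F(P)G(Q)=G(P)F(Q)\qquad\text{in }\pp^2\times\pp^2.\]
The variety $Y_b$ is a smooth, projective, simply connected Calabi--Yau threefold with $h^{2,1}=8$, and the eight moduli of $b$ account for all of its deformations. To speak of proportions, we represent $b$ by a vector in $(\zz^3)^8$ and order these vectors by their largest coordinate in absolute value.

\begin{ithm}\label{thm:main}
The set of $b$ for which the Calabi--Yau threefold $Y_b$ satisfies
\[\overline{Y_b(\qq)}=Y_b(\Ad_\qq)\neq\emptyset\]
has positive lower density. In particular, threefolds satisfying weak approximation over $\qq$ are Zariski dense in this family.
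\end{ithm}

The local conditions used to produce this set matter at only finitely many places. Without them we obtain a statement about every general member.

\begin{ithm}\label{thm:general}
There is a dense Zariski open subset of $(\pp^2_\qq)^8$ such that, for every rational point $b$ in it, $\overline{Y_b(\qq)}$ contains a nonempty open subset of $Y_b(\Ad_\qq)$. In particular, $Y_b$ satisfies weak weak approximation.
\end{ithm}

\begin{icor}\label{cor}
For $b$ as in Theorem \ref{thm:general}, the set $Y_b(\qq)$ is not thin. Given a projective model $\mathcal Y$ of $Y_b$ over $\zz$, there is an integer $M\geq1$ such that $Y_b(\qq)\to\mathcal Y(\zz/N\zz)$ is surjective for every $N$ prime to $M$.
\end{icor}

The rational points we use lie on the images of one rational curve under a group $\Gamma$ of birational automorphisms. This group contains fiberwise automorphisms of $Y_b\to\pp^1$, together with an involution $\tau$ that moves the fibers. The involution is undefined along a section, and we use this indeterminacy to modify an adelic point at one place while leaving the others fixed. The problem then becomes a local one.

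At a large prime we show that every $\Gamma$-invariant open set meets almost all fibers modulo $p$. The plan of growing an orbit by Stepanov's method and finishing with Weil's bound comes from the work of Bourgain, Gamburd and Sarnak on Markoff triples \cite{BGS}. We combine it with a height count in the style of Gupta and Murty \cite{GuM}. Since the Mordell--Weil rank exceeds $6$, growth starts from orbits of constant size, and so the argument applies to every large prime.

\begin{irmk}
Stepanov's method uses the fact that the residue fields are prime fields, and we make no claim over other number fields. The constants in the proof are absolute, but we have not computed them. The method does not apply to the threefolds of \cite{HHLV}, which have Picard rank one.
\end{irmk}

In Section \ref{sec:Y} we construct $Y_b$ and $\tau$. In Section \ref{sec:product} we reduce weak approximation to a statement at one place. Section \ref{sec:count} contains the estimates over finite fields. We treat large primes in Section \ref{sec:large} and the remaining places in Section \ref{sec:small}, and we prove the main results in Section \ref{sec:proofs}. Implied constants are absolute unless indicated by a subscript.

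\section{The Calabi--Yau threefold $Y$ and the involution $\tau$}\label{sec:Y}

\subsection{The variety $Y$}

Let $k$ be a field of characteristic other than $2$ or $3$. By a \defi{pencil} we mean a pencil of plane cubics with nine distinct ordered base points $b_1,\dots,b_9\in\pp^2(k)$. Let $\pi\colon S\to\pp^1$ be their blow-up, so that the fibers $E_t$ of $\pi$ are the members of the pencil. We take the exceptional curve over $b_3$ as the zero section $O$. The geometric Mordell--Weil group $\Lambda$ is a quotient of $\Pic S_{\bar k}$, so all sections are defined over $k$.

To treat every prime we must allow the degenerations that occur in codimension one.

\begin{defn}\label{def:reg}
Let $n\geq2$. A pencil is \defi{$n$-regular} if the following hold over $\bar k$.
\begin{enumerate}
\item[(R1)] Every member is smooth or irreducible and nodal, with at most one exception. The exception is either cuspidal, or the transverse union of a smooth conic through $b_1,\dots,b_6$ and a line through $b_7,b_8,b_9$.
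\item[(R2)] On every member, the vectors $a\in\zz^6$ with $|a_i|\le n$ and $\sum_{i\le6}a_ib_i\sim0$ span a group of rank at most $2$.
\end{enumerate}
\end{defn}

For such a pencil, $\Lambda$ is torsion free. It is the lattice $E_8$ if all members are irreducible, and $E_7^*$ otherwise \cite{OS}. Write $t_{ij}$ for the parameter of the member whose tangent line at $b_j$ passes through $b_i$.

\begin{lem}\label{lem:R2}
Let $E_t$ be a member of an $n$-regular pencil.
\begin{enumerate}[{\rm(i)}]
\item The classes $b_i-b_j$ with $i,j\le6$ generate a subgroup of $\Pic^0E_t$ with more than $n$ elements.
\item There is a $j\in\{3,4,5,6\}$ with $t\notin\{t_{1j},t_{2j}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If the subgroup in (i) had order $N\le n$, the relations $N(b_i-b_j)\sim0$ would have rank $5$. If (ii) failed, there would be four linearly equivalent divisors $2b_j+b_{i(j)}$ with $i(j)\in\{1,2\}$. These give three independent relations.
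\end{proof}

A rational elliptic surface over $\qq$ has \defi{$n$-regular reduction} at $p$ if it arises from some pencil over $\zz_{(p)}$ whose reduction is $n$-regular.

\begin{lem}\label{lem:codim}
For each $n$, the generic pencil is $n$-regular. There is a closed subscheme $\mathcal B\subset(\pp^2_\zz)^8$, with $\mathcal B_\qq$ of codimension at least $2$, such that the surface defined by $b$ has $n$-regular reduction at $p$ whenever $b\bmod p\notin\mathcal B$.
\end{lem}
\begin{proof}
Consider the configurations that give an $n$-regular pencil after at most one quadratic transformation centered at three of the points, followed by a reordering of the nine base points. These operations do not change $S$. Such configurations form a constructible set, so it suffices to show that this set contains every point of codimension at most $1$ in the $16$-dimensional variety $(\pp^2_\qq)^8$.

Suppose that no three of the points are collinear, no six lie on a conic, and no cubic through all eight is singular at one of them. Then the nine base points are distinct and all members are integral. Integral cubics with eight marked smooth points form a family of dimension $17$, and three independent relations cut this down to $14$. Cusps are common zeros of the Weierstrass coefficients, so surfaces with two cusps have $6$ moduli and also account for a locus of dimension at most $14$.

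It remains to treat the generic points of the three types of divisor just excluded. A quadratic transformation centered at the singular point and two other points turns the third type into the second. The first two types give a generic pencil containing the union of a line and a conic. Its other members are smooth or irreducible and nodal, because worse cubics have codimension $2$ in $\pp^9$. They satisfy (R2) by the dimension count above. The six base points on the conic are generic and satisfy no relation.
\end{proof}

Proposition \ref{prop:large} below provides absolute constants $n_0\geq16$ and $p_0$. We call a pencil over $\qq$ \defi{general} if it is $n_0$-regular, all of its singular members are irreducible and nodal, and every section $\lambda$ with $\lambda\cdot O=1$ meets $O$ in a smooth fiber. The last condition concerns the finitely many vectors of norm $4$ in $E_8$. Its failure imposes a relation on eight points of a nodal cubic, and so occurs in dimension at most $15$. Thus all rational points of a dense open subset of $(\pp^2_\qq)^8$ give general pencils.

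For any pencil we put $X=S\times_{\pp^1}S$, with projection $\pi\colon X\to\pp^1$ and fibers $X_t=E_t\times E_t$. For a general pencil, $X$ has twelve nodes and the blow-up $Y\to X$ of the diagonal is a small resolution. By \cite{Schoen}, $Y$ is a simply connected Calabi--Yau threefold with $h^{1,1}=20$ and $h^{2,1}=8$. Since $Y$ has only countably many fibrations, it determines $S$ up to countably many choices. The family therefore has $8$ moduli.

\subsection{The involution $\tau$}

Fix a $2$-regular pencil. For $i=1,2$, let $c_i\colon S\to\pp^1$ be the projection from $b_i$. We write $C_i$ for a fiber of $c_i$. No line through $b_i$ contains two other base points, so every singular $C_i$ is a union of two sections. The map $(\pi,c_i)\colon S\to\pp^1\times\pp^1$ is a finite double cover. Its branch curve is smooth of bidegree $(2,4)$, and hence irreducible of genus $3$. Let $\iota_i$ be the covering involution.

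The fibers of the map $X\to\pp^1\times\pp^1$, $(P,Q)\mapsto(c_1(P),c_2(Q))$, are the curves
\[D=C_1\times_{\pp^1}C_2.\]
Such a curve is smooth of genus one when $C_1$ and $C_2$ are smooth with disjoint branch loci. Let $X^\circ\subset X$ be the union of these smooth fibers. The curves $C_1$ and $C_2$ meet in a single point $R$, which gives a point $o=(R,R)$ of $D$. We let $\iota_1$ and $\iota_2$ act on $D$ through the first and second coordinate, respectively.

\begin{defn}
The involution $\tau\colon X^\circ\to X^\circ$ is inversion on each elliptic curve $(D,o)$.
\end{defn}

We first describe $\tau$ near the section $Z_j\subset X$ on which $P=Q=b_j$, for $j\geq3$. Choose affine coordinates $(x,y)$ centered at $b_j$ with $c_1=x$ and $c_2=y$. Write the pencil as $F=tG$, where $F=y+\cdots$ and $G=x+\cdots$. Then $\{t_{1j},t_{2j}\}=\{0,\infty\}$. The functions
\begin{equation}\label{eq:coords}
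t,\qquad a=x(P),\qquad r=x(Q)/x(P)
\end{equation}
are local coordinates on the blow-up of $X$ along $Z_j$, and the exceptional divisor is $a=0$.

\begin{lem}\label{lem:flop}
On this blow-up, $\tau$ is a local isomorphism at each point of the exceptional divisor with $t,r\neq0,\infty$, and
\[\tau(t,0,r)=(tr^2,\,0,\,r^{-1}).\]
The same holds over $\zz_p$ for a pencil with $2$-regular reduction.
\end{lem}
\begin{proof}
Write $P=(a,as)$ and $Q=(ar,a\rho)$. After division by $a^2$, the equation $F(P)G(Q)=G(P)F(Q)$ becomes
\[sr-\rho+a(\cdots)=0.\]
This is a family, over the $(a,\rho)$-plane, of curves of bidegree $(2,2)$ in $(s,r)$. The section $o$ is $(s,r)=(\rho,1)$. For $a=0$ and $\rho\ne0$ the fiber is a cycle, formed by the hyperbola $sr=\rho$ and the two lines at infinity. Near such a fiber, $x\mapsto\mathcal O(x-o)$ identifies the smooth locus of the component through $o$ with the relative $\Pic^0$ (see \cite[\S9.4]{BLR}). So inversion extends over the affine hyperbola, where it is $r\mapsto r^{-1}$ and $s\mapsto sr^2$. Finally, $t=s$ when $a=0$.
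\end{proof}

Let $C_{t,t'}\subset X_t$ be the closure of $\{x\in X_t\cap X^\circ:\pi(\tau x)=t'\}$. It has bounded degree in $\pp^2\times\pp^2$.

\begin{lem}\label{lem:level}
Suppose that the characteristic is zero or sufficiently large. For all but $O(1)$ values of $t$, and then for all but $O(1)$ values of $t'$, the set $C_{t,t'}$ is a geometrically integral curve. Moreover, for every prime $\ell$ invertible in $k$, the group $H^1(X_{t,\bar k},\zz/\ell)$ injects into the cohomology of its normalization. In particular, its geometric genus is at least $2$.
\end{lem}
\begin{proof}
First let $k$ be algebraically closed of characteristic zero. Take a smooth fiber with $t\ne t_{ij}$ for $i\le2$ and $3\le j\le6$, and let $A\to\pp^1$ resolve the rational map $\pi\tau$ on $X_t$. Let $A'\to A$ be a connected \'etale cover, with Stein factorization $A'\to B\to\pp^1$. The exceptional curve over $(b_j,b_j)$ lifts to $A'$. By Lemma \ref{lem:flop}, it maps onto $\pp^1$ with branch locus $\{t_{1j},t_{2j}\}$. Hence $B\to\pp^1$ is unramified outside each of these four pairs, and so it is an isomorphism by Lemma \ref{lem:R2}(ii). Thus a smooth fiber of $A\to\pp^1$ has connected preimage in every $A'$. This proves the assertion for generic $(t,t')$.

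Now take an integral family of $2$-regular pencils of finite type and flat over $\zz$. Over a dense open subset of the space of triples (pencil, $t$, $t'$), the normalizations form a smooth projective family. There the map on $H^1$ is a map of local systems, for each $\ell$, and so it is injective everywhere. Noetherian induction on the space of $2$-regular pencils gives uniform bounds.
\end{proof}

The next lemma lets us move away from singular points of the fibers.

\begin{lem}\label{lem:sing}
Let $e$ be a singular point of a member $E$. For all but $O(1)$ points $Q\in E$, the point $x=(e,Q)$ lies in $X^\circ$, and both coordinates of $\tau x$ are smooth points of their member.
\end{lem}
\begin{proof}
The curve $C_1$ through $e$ is smooth, since sections avoid $e$, and $\pi|_{C_1}$ is ramified at $e$. Choose the coordinate on $\pp^1$ so that its branch points are $\pi(e)=0$ and $\infty$. We parametrize the curves $C_2$ by $R\in C_1$, and write $\alpha,\beta$ for the branch points of $C_2$. After discarding $O(1)$ values of $R$, we may assume that $D$ is smooth, that $C_2$ contains no singular point of a member, and that neither $\iota_i$ fixes $R$. For the last condition, recall that the fixed curve of $\iota_i$ is irreducible of genus $3$.

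Suppose that the first coordinate of $\tau x$ is singular. Then $\iota_1$ fixes both $x$ and $-x$ on $(D,o)$, so $\iota_1$ commutes with $\tau$. So does $\iota_2$, because $\iota_1\iota_2$ is translation by a point of order $2$. Therefore $\tau$ descends to $D/\langle\iota_1,\iota_2\rangle=\pp^1$. The induced map is nontrivial, preserves $\{0,\infty\}$ and $\{\alpha,\beta\}$, and fixes $\pi(R)$, which lies in neither pair. It must be $t\mapsto\alpha\beta/t$, and so
\[\pi(R)^2=\alpha\beta.\]
Both sides are rational functions of $R$ of bounded degree. At $R=e$ the left side vanishes to order $4$. The order of the right side is at most the multiplicity of $c_2(e)$ in the branch divisor of $c_2|_E$, which is $2$ for a node and $3$ for a cusp. So the equation has $O(1)$ solutions.
\end{proof}

\section{Reduction to one place}\label{sec:product}

Fix a pencil over $\qq$ whose singular members are irreducible and nodal. The construction of $\tau$ and Lemma \ref{lem:flop} do not use (R2), so they apply to every presentation of $S$ as the blow-up of a pencil. Let $\Gamma$ be the group of birational automorphisms of $Y$ generated by all of the resulting involutions $\tau$, together with the fiberwise action of $\Lambda^2\rtimes\GL_2(\zz)$. Let $Z=Z_3\simeq\pp^1$ be the zero section of $Y$.

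For a finite set of places $\Sigma$, write $Y_\Sigma=\prod_{v\in\Sigma}Y(\qq_v)$, and define $Z_\Sigma$ similarly. A closed set $F\subseteq Y_\Sigma$ is \defi{stable} if $\gamma x\in F$ whenever $x\in F$ and $\gamma\in\Gamma$ is defined at every coordinate of $x$. Let $\R_v\subseteq Y(\qq_v)$ be the smallest stable set containing $Z(\qq_v)$. It contains $\overline{\Lambda(t)}\times\overline{\Lambda(t)}$ for each smooth fiber, where $\Lambda(t)\subseteq E_t(\qq_v)$ is the specialization of $\Lambda$.

\begin{prop}\label{prop:product}
Suppose that the pencil is general. Every stable set $F\subseteq Y_\Sigma$ containing $Z_\Sigma$ contains $\prod_{v\in\Sigma}\R_v$. Consequently $\overline{Y(\qq)}\supseteq\prod_v\R_v$.
\end{prop}

Call a point of $Y(\qq_v)$ \defi{free} if it lies in a smooth fiber and $\Lambda(t)$ is infinite. This holds whenever $t$ is transcendental over $\qq$. Call a point \defi{generic} if it lies on no proper subvariety defined over $\qq$. Generic points are dense, and $\Gamma$ permutes them.

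\begin{lem}\label{lem:private}
Let $F$ be stable, and let $x\in F$ have all of its coordinates in smooth fibers. If $x_v$ is free, then $x$ remains in $F$ when $x_v$ is replaced by any sufficiently close point of the same fiber.
\end{lem}
\begin{proof}
Choose $\lambda\in\Lambda$ of infinite order in the fiber of $x_v$. Replace it by a multiple whose values in the fibers of the $x_w$ lie in open subgroups isomorphic to $\zz_p$ (for $w=p$) or $\rr/\zz$ (for $w=\infty$), and are zero or of infinite order. The closures of the groups generated by these values have pairwise no common nontrivial quotient. So the closure of $\zz\lambda$ in the product is the product of these closures, and its factor at $v$ is open. Now translate by multiples of $(\lambda,0)$ and $(0,\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
The closure of $Y(\qq)$ in $Y_\Sigma$ is stable, and it contains $Z_\Sigma$ by weak approximation on $\pp^1$. So the first assertion implies the second. We prove the first by induction. Write $\Sigma=\{v\}\sqcup\Sigma'$, and let $V$ be the set of $y\in Y_{\Sigma'}$ with generic coordinates such that $Z(\qq_v)\times\{y\}\subseteq F$.

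\emph{Step 1. If $y$ has generic coordinates and $(z,y)\in F$ for one free $z\in Z(\qq_v)$, then $y\in V$ and $\tau y\in V$.}
Suppose that $z$ has coordinate $t\neq0,\infty$ in \eqref{eq:coords}. Fix $r\in\qq_v^\times$. By Lemma \ref{lem:private}, $((t,a,r),y)\in F$ for all small $a\ne0$. Apply $\tau$ and let $a\to0$. By Lemma \ref{lem:flop}, $(z',\tau y)\in F$ for every $z'\in Z(\qq_v)$ with coordinate in $t\,\qq_v^{\times2}$. In particular $(z,\tau y)\in F$. Repeating the argument gives $(z',y)\in F$ for the same points $z'$.

We may replace $b_1,b_2$ by any two base points other than $b_3$. These eight base points give eight distinct points of $Z$, and the chosen pair plays the role of $0,\infty$. The closed set $\{z':(z',y)\in F\}$ therefore contains, with each of its free points, the square class of that point for every pair not containing it. A square class for one pair has free points accumulating at its point $0$. Using a disjoint pair, we find that the set contains a neighborhood of $0$. This neighborhood contains free points of every square class for the first pair. Hence $y\in V$, and the previous paragraph then gives $\tau y\in V$.

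\emph{Step 2. The set $V$ is $\Gamma$-invariant.}
By Step 1, $V$ is preserved by any element of $\Gamma$ that is defined at and fixes a free point of $Z$. This applies to $\GL_2(\zz)$. Next let $\lambda\cdot O=1$. Then $\lambda$ vanishes in a smooth fiber $E_t$ with $t$ rational. The group $\Lambda(t)$ has more than $16$ elements, so it is infinite by Mazur's theorem \cite{Mazur}. Thus $(\lambda,0)$ and $(0,\lambda)$ preserve $V$. The vectors of norm $4$ generate $E_8$, so $\Lambda^2$ preserves $V$.

It follows that $V$ is unchanged if $Z$ is replaced by another section of $Y$. Step 1, applied to each presentation of $S$, now shows that every involution $\tau$ preserves $V$.

\emph{Step 3.}
Take a point of $Z_\Sigma$ whose coordinates lie over transcendental values of $t$. By Lemma \ref{lem:private}, we may move its coordinates in $\Sigma'$ to nearby generic points without leaving $F$. Step 1 then shows that $\overline V\supseteq Z_{\Sigma'}$. By Step 2, $\overline V$ is stable, so by induction it contains $\prod_{w\in\Sigma'}\R_w$. Also by Step 2, the set $\{x\in Y(\qq_v):\{x\}\times V\subseteq F\}$ is stable. It contains $Z(\qq_v)$, and hence $\R_v$.
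\end{proof}

\section{Estimates over finite fields}\label{sec:count}

We use Weil's bound in the following form. Let $C$ be a smooth geometrically connected curve over $\ff_p$ with Euler characteristic $e$. For a geometrically nontrivial rank one local system on $C$ of finite order prime to $p$, the sum of the Frobenius traces over $C(\ff_p)$ has absolute value at most $|e|\sqrt p$.

\subsection{Specializations of the Mordell--Weil group}

Fix a $2$-regular pencil over $\ff_p$. For $t\in\pp^1(\ff_p)$ with $E_t$ smooth, put $N_t=\#\Lambda(t)$. The following argument is that of Gupta and Murty \cite{GuM}; see \cite{HV} for its use over function fields.

\begin{lem}\label{lem:MW}
\begin{enumerate}[{\rm(i)}]
\item The number of $t$ with $N_t\le N$ is $O(N^{9/7})$.
\item If $p$ is sufficiently large, then $\Lambda(t)=E_t(\ff_p)$ for at least $0.9p$ values of $t$.
\end{enumerate}
\end{lem}
\begin{proof}
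(i) Take seven independent sections of height $2$. If $N_t\le N$, the pigeonhole principle gives a nonzero combination of them that vanishes at $t$ and has coefficients at most $\lceil N^{1/7}\rceil$ in absolute value. There are $O(N)$ such combinations. Each has height $O(N^{2/7})$, and so meets $O$ in $O(N^{2/7})$ points.

(ii) Let $\ell\neq p$ be prime. The geometric monodromy group of $E_t[\ell]$ is tame, so by (R1) it is generated by transvections. It has no nonzero fixed vector because $\Lambda$ is torsion free. It is therefore $\SL_2(\ff_\ell)$.

Let $M$ be the curve of pairs $(t,\chi)$ with $E_t$ smooth and $\chi\colon E_t[\ell]\to\zz/\ell$ surjective. It is geometrically connected, with Euler characteristic $O(\ell^2)$. Pushing out the Kummer class of $\lambda\in\Lambda/\ell\Lambda$ along $\chi$ gives a $\zz/\ell$-torsor on $M$. This torsor is geometrically nontrivial if $\lambda\neq0$. Indeed, $H^1(\SL_2(\ff_\ell),\ff_\ell^2)=0$, so the Kummer class restricts to a nonzero equivariant homomorphism from the kernel of monodromy to $E_t[\ell]$, and such a homomorphism is surjective.

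The $\ff_p$-points of $M$ over $t$ are the nonzero homomorphisms $E_t(\ff_p)\to\zz/\ell$, and Frobenius acts on the torsor through their values on $\lambda(t)$. Averaging Weil's bound over $\lambda$ shows that at most $\ell^{-7}p+O(\ell^2\sqrt p)$ points of $M(\ff_p)$ kill $\Lambda(t)$. If $\ell$ divides the index of $\Lambda(t)$, there are at least $\ell-1$ such points over $t$. So this occurs for at most $\ell^{-7}p+O(\ell\sqrt p)$ values of $t$.

The sum of these bounds over $\ell\le p^{0.24}$ is at most $0.01p+O(p^{0.98})$. By (i), the index exceeds $p^{0.24}$ for $O(p^{0.98})$ values of $t$.
\end{proof}

\subsection{Subgroups and curves in the square of an elliptic curve}

The following is an elliptic analogue of bounds for multiplicative subgroups due to Garcia--Voloch \cite{GV}, Heath-Brown--Konyagin \cite{HBK}, and Corvaja--Zannier \cite{CZ13}.

\begin{prop}\label{prop:stepanov}
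Let $E$ be an elliptic curve over $\overline\ff_p$, and let $H\subset E(\overline\ff_p)$ be a subgroup of order $N$. Let $C\subset E\times E$ be an integral curve of geometric genus $g\geq2$ whose projections have degree at most $d<p$. Then $C$ meets each coset of $H\times H$ in
\[O_d\bigl(N^{2/3}+N^2/p\bigr)\]
points.
\end{prop}
\begin{proof}
We may assume that the coset is $H\times H$. Put $a=\lfloor\kappa\min(N^{1/3},p/N)\rfloor$, where $\kappa>0$ is small in terms of $d$. If $a<3$, the trivial bound $dN$ suffices. Otherwise put $m=\lfloor a^2/6\rfloor$. We will bound the number of points by $O_d(N/a)$.

Let $\tilde C$ be the normalization of $C$; its genus is $O_d(1)$. Let $A=(E/H)^2$, and let $\phi=(\phi_1,\phi_2)\colon\tilde C\to A$ be the natural map. Each $\phi_i$ is separable, of degree between $N$ and $dN$. Fix an invariant differential $\omega$ on $E/H$, with dual vector fields $\partial_1,\partial_2$ on $A$. Let $K$ be the divisor of $\phi_1^*\omega$, and let $\delta$ be the derivation dual to $\phi_1^*\omega$. The vector field
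\[\partial=\delta+\partial_1+\frac{\phi_2^*\omega}{\phi_1^*\omega}\,\partial_2\]
on $\tilde C\times A$ has poles bounded by $K$. It is tangent to all of the graphs $G_u=\{(c,\phi(c)+u)\}$ with $u\in A$. Let $\Theta\subset A$ be the sum of a horizontal and a vertical fiber, neither passing through $0$, and put $L=mK+a\Theta$ on $\tilde C\times A$. For small $\kappa$ we have
\begin{equation}\label{eq:deg}
L\cdot G_u=O_d(aN),\qquad L\cdot G_u<p.
\end{equation}

\emph{An auxiliary function.}
For $f\in H^0(L)$ and $0\le j<m$, the restriction of $\partial^jf$ to $\tilde C\times\{0\}$ lies in $H^0(\tilde C,3mK)$. Since
\[h^0(L)\geq m(g-1)a^2>m(6m-1)(g-1)=m\,h^0(3mK),\]
there is an $f\neq0$ for which all of these restrictions vanish. As $m<p$, the function $f|_{G_0}$ vanishes to order at least $m$ at each point of $\phi^{-1}(0)$ outside $K$. If $f|_{G_0}\neq0$, then \eqref{eq:deg} gives $\#\phi^{-1}(0)=O_d(aN/m)$, as required.

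\emph{Nonvanishing.}
Suppose instead that $G_0$ lies in an irreducible component $\Delta$ of the effective divisor $\operatorname{div}(f)+L$. Every effective divisor on $\tilde C\times A$ is nef: an irreducible one is either a fiber over $\tilde C$, or can be translated off any given curve. In particular, $\Delta$ and $L-\Delta$ are nef. The normal component of $\partial$ is a section of $\mathcal O_\Delta(\Delta+K)$ that vanishes along $G_0$. If this section is nonzero, then
\[2N\le\Theta\cdot G_0\le\Theta\cdot\Delta\cdot(\Delta+K)\le\Theta\cdot L\cdot(L+K)=O_d(a^3).\]
This is false for small $\kappa$.

So $\partial$ is tangent to $\Delta$. Away from $K$, the restriction $h$ to $G_u$ of a local equation of $\Delta$ satisfies $\delta h\in(h)$. Its order of vanishing is thus infinite or divisible by $p$. By \eqref{eq:deg}, any graph that meets $\Delta$ away from $K$ is contained in $\Delta$. Hence
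\[\Delta=\{(c,z):z-\phi(c)\in B\}\]
for some curve $B\subset A$. Intersecting with $\tilde C\times\{z\}$ gives $C\cdot\nu^*B\le m(2g-2)$, where $\nu\colon E^2\to A$ is the isogeny.

On the other hand, let $\Theta_E$ be the sum of the two axes in $E^2$. Since $C^2\geq2$ and $C\cdot\Theta_E\le2d$, the class $2dC-\Theta_E$ has positive square and positive degree on $C$. It is therefore ample, and
\[2d\;C\cdot\nu^*B\geq\Theta_E\cdot\nu^*B=N\,\Theta\cdot B\geq N.\]
For small $\kappa$ this contradicts $m\le\kappa^2N^{2/3}$.
\end{proof}

\section{Weak approximation on $Y$}

\subsection{Primes of regular reduction}\label{sec:large}

\begin{prop}\label{prop:large}
There are absolute constants $n_0\geq16$ and $p_0$ with the following property. Let $S$ come from a pencil over $\qq$ whose singular members are irreducible and nodal. If $S$ has $n_0$-regular reduction at $p>p_0$, then $\R_p=Y(\qq_p)$.
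\end{prop}
\begin{proof}
We use a presentation of $S$ whose reduction is $n_0$-regular, and enlarge $n_0$ and $p_0$ as needed. Suppose that the open set $W=Y(\qq_p)\smallsetminus\R_p$ is nonempty. If $\gamma\in\Gamma$ is a local isomorphism at $x\in W$, then $\gamma x\in W$.

Let $\overline W\subseteq X(\ff_p)$ be the reduction of $W$, and put $T=\pi(\overline W)$. Every point of $\overline W$ lifts to a generic point of $W$. Hence $\overline W\cap X^\circ$ is invariant under $\tau$, and $\overline W$ is invariant under $\Lambda^2$ on smooth fibers. On any fiber we may apply $\iota_1$ to either coordinate, and we may translate a smooth coordinate by $b_i-b_j$ for $i,j\le6$.

\emph{Step 1. Some point of $\overline W$ has a coordinate that is smooth on its member.}
Take a generic point of $W$, lying on $E\times E$. If the reduction of the cubic $E$ is not cuspidal, then the component group of the N\'eron model is cyclic. An element of $\GL_2(\zz)$ then moves the second coordinate into the identity component, where it has smooth reduction. So we may assume that $\overline W=\{(e,e)\}$, where $e$ is the unique cusp.

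Let $x=(P,Q)\in W$ be generic. Replacing $Q$ by the third point of $E$ on the line $PQ$ is an element of $\Gamma$. So all three points reduce to $e$, and the line $PQ$ reduces to the cuspidal tangent. The same holds for the pairs $(\iota_1P,Q)$ and $(P,\iota_2Q)$. The lines joining $e$ to $b_1$ and to $b_2$ differ from each other and from the cuspidal tangent. In an integral affine chart around $e$, the ultrametric inequality now gives
\begin{equation}\label{eq:cusp}
\|P-\iota_1P\|,\ \|Q-\iota_2Q\|\ <\ \|P-Q\|=\|P-R\|=\|Q-R\|,
\end{equation}
where $o=(R,R)$ is the origin of the curve $D$ through $x$.

The residue disc of $e$ in $C_i$ has a coordinate $y_i$, negated by $\iota_i$, in which $\pi=\alpha_i+\beta_iy_i^2$ with $\beta_i$ a unit. Over a finite extension, the points of $D$ reducing to $(e,e)$ thus form an annulus $ww'=\alpha_2-\alpha_1$, where $w,w'=\sqrt{\beta_1}\,y_1\pm\sqrt{\beta_2}\,y_2$. The reduction of $D$ is a cycle of one or two rational curves, so $D$ becomes a Tate curve. The valuation of the Tate parameter gives a map $u$ from $D$ to a circle $\rr/h\zz$, and the annulus is the preimage of an open arc. We normalize $u$ so that the midpoint of this arc is $0$.

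Put $s=u(o)$, so that $|s|<h/2$. Then $\iota_1$ acts by $u\mapsto-u$, and $\tau$ acts by $u\mapsto2s-u$. By \eqref{eq:cusp}, the quantity $\max(|y_1|,|y_2|)=\max(|w|,|w'|)$ is smaller at $x$ than at $o$. Hence $u(x)\in(-|s|,|s|)$. This applies to every point in the orbit of $x$ under $\tau\iota_1$, which acts as a rotation by $\pm(h-2|s|)$. But the complement of $(-|s|,|s|)$ is a closed arc of length exactly $h-2|s|$, so the orbit must enter it. This is a contradiction.

\emph{Step 2. We have $\#T\gg n_0$.}
By Step 1 and Lemmas \ref{lem:R2}(i) and \ref{lem:sing}, some point of $\overline W$ has both coordinates smooth. Let $E'$ be the component of its member that contains $b_1,\dots,b_6$. Since $\iota_1$ exchanges the components of a reducible member, we may assume that the point lies on $E'\times E'$. By Lemma \ref{lem:R2}(i), $\overline W$ contains an $n_0\times n_0$ grid in $E'\times E'$.

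The function $\pi\tau$ is nonconstant on $E'\times E'$ by Lemmas \ref{lem:R2}(ii) and \ref{lem:flop}. Each of its level sets, and the complement of $X^\circ$, lies on a curve of bounded degree. Such a curve contains $O(n_0)$ points of the grid, so $\#T\gg n_0$.

\emph{Step 3. The set $T$ omits only $O(1)$ points of $\pp^1(\ff_p)$.}
By Lemma \ref{lem:MW}(i), there is a $t\in T$ to which Lemma \ref{lem:level} applies and for which $N_t\gg(\#T)^{7/9}$. The set $\overline W$ contains a coset of $\Lambda(t)^2$. All but $O(N_t)$ of the $N_t^2$ points of this coset lie on curves $C_{t,t'}$ as in Lemma \ref{lem:level} with $t'\in T$. Proposition \ref{prop:stepanov} gives
\[\#T\gg\min\bigl(N_t^{4/3},\,p\bigr)\gg\min\bigl((\#T)^{28/27},\,p\bigr).\]
If $n_0$ is large enough, this and Step 2 force $\#T\gg p$. Hence $N_t\gg p^{7/9}$, and $\Lambda(t)^2$ has index $I\ll p^{4/9}$ in $X_t(\ff_p)$.

Now let $t'\in\pp^1(\ff_p)$ be any value allowed by Lemma \ref{lem:level}. Through the Lang isogeny, each nontrivial character of $X_t(\ff_p)/\Lambda(t)^2$ defines a rank one local system on $X_t$ of order prime to $p$. By that lemma, it remains geometrically nontrivial on the normalization of $C_{t,t'}$. By Weil's bound, $p/I+O(\sqrt p)\gg p^{5/9}$ rational points of the normalization map into our coset. Only $O(1)$ of them map outside $X^\circ$, so $t'\in T$.

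\emph{Step 4. Lifting to $\zz_p$.}
Use the coordinates \eqref{eq:coords} at $b_3$. The line $b_3b_4$ is $y=t_0x$ for a unit $t_0$. By Step 3 and Lemma \ref{lem:MW}(ii), $W$ has a point over some $t\in t_0\zz_p^{\times2}$ for which $E_t$ has smooth reduction and $\Lambda$ surjects onto its $\ff_p$-points. After a translation, both coordinates of this point lie in the kernel of reduction, which is isomorphic to $\zz_p$.

Since $W$ is open and $\SL_2(\zz)$ is dense in $\SL_2(\zz_p)$, the set $W$ contains the whole $\SL_2(\zz_p)$-orbit of this point. So it contains $(t,a,r)$ for one nonzero $a\in p\zz_p$ and all $r\in\zz_p^\times$. By Lemma \ref{lem:flop} over $\zz_p$ and Hensel's lemma, $\pi\tau(t,a,r)$ takes every value in $t_0\zz_p^{\times2}$. Choose a value $t'$ with $v_p(t'-t_0)=1$ and $E_{t'}$ smooth. We obtain a point of $W$ over $t'$, both of whose coordinates reduce to $b_3$.

On the line $b_3b_4$, the equation of $E_{t'}$ is $x\bigl((t_0-t')+\gamma x+\gamma'x^2\bigr)=0$. Here $\gamma$ is a unit. Otherwise the reduced line would meet the reduced cubic three times at $b_3$ and also at $b_4$, and so would be a component, contrary to (R1). The section defined by this line therefore meets $E_{t'}$ in a point with $v_p(x)=1$. This point topologically generates the group of points reducing to $b_3$. Our point of $W$ thus lies in $\overline{\Lambda(t')}\times\overline{\Lambda(t')}\subseteq\R_p$, a contradiction.
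\end{proof}

\subsection{The remaining places}\label{sec:small}

At a small prime no pencil has regular reduction. We use instead a degeneration in which four base points come together.

\begin{prop}\label{prop:small}
For each place $v$ there is a nonempty open set $\mathcal U_v\subset\pp^2(\qq_v)^8$ such that $\R_v=Y_b(\qq_v)$ for every general rational $b\in\mathcal U_v$.
\end{prop}

We will arrange that $\Lambda(t)$ is dense in $E_t(\qq_v)$ for a dense set of $t$. For this we need the Tate parameters of the sections.

\begin{lem}\label{lem:tate}
Let $L$ be a finite extension of $\qq_p$. Consider a sequence of smooth cubics
\[\epsilon(\alpha U+\beta V)+UV+c(U,V)=0\]
over $L$, in which $\epsilon\to0$ while $\alpha$, $\beta$ and the cubic form $c$ converge. Eventually these are Tate curves $\mathbb G_m/q^\zz$, and the parameter $z$ can be chosen as follows.
\begin{enumerate}[{\rm(i)}]
\item Along a sequence of points converging to a point off the lines $U=0$ and $V=0$, the parameter $z$ converges to the value of $U/V$ there.
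\item If $\alpha\,c(0,1)$ has nonzero limit, then the point $U=V=0$ has parameter $-\epsilon\alpha\,c(0,1)(1+o(1))$, whose absolute value is not in $|q|^\zz$.
\end{enumerate}
\end{lem}
\begin{proof}
With $\zeta=U/V$, the curve is $\eta^2=\zeta^2-4\epsilon(\alpha\zeta+\beta)c(\zeta,1)$. Its Weierstrass invariants converge to those of a split nodal cubic, so it is eventually a Tate curve.

Fix a large $M$. The region $M^{-1}<|\zeta|<M$ on the sheet close to the limiting cubic is eventually an annulus, on which the invariant differential $d\zeta/\eta$ has nonzero residue. So $z$ lifts to a coordinate on this annulus. After inverting $z$ if necessary, it has the same orientation as $\zeta$. The ratio of two such coordinates is a constant times $1+h$, with $|h|<1$ throughout the annulus. Its relative variation is therefore small far from the two ends. Letting $M\to\infty$ slowly and rescaling $z$ gives (i).

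For (ii), put $V'=V+\epsilon\alpha$ and write the equation as $U=-(\epsilon\beta V+c(U,V))/V'$. For a small fixed $\rho$ and $|\epsilon|/M<|V'|<\rho$, the contraction principle gives a solution $U=O(M|\epsilon|+|V'|^2)$. This is a second annulus in the curve, with coordinate $V'$. It contains the point $U=V=0$, at $V'=\epsilon\alpha$. It overlaps the first annulus along the branch of the limiting cubic on which $\zeta=-c(0,1)V+O(V^2)$. Comparing coordinates as before, $z/V'$ tends to $-c(0,1)$ far from the ends. Finally, all points with $|z|\in|q|^\zz$ lie in the first annulus, and $U=V=0$ does not.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Put $\varpi=p$ if $v=p$, and $\varpi=-1$ if $v=\infty$. Let
\[f_t=x^2-txy+\varpi y^2=(x-wy)(x-w^*y).\]
This form is separable for every $t\in\pp^1(\qq_v)$, with the convention $(w,w^*)=(\infty,0)$ at $t=\infty$. For a pencil of binary forms $h_t=h_0+th_1$, put $h^\sharp=xy\,h_0+(x^2+\varpi y^2)h_1$, so that $h^\sharp(w,1)=w\,h_t(w,1)$. Every binary form of degree at least $3$ is some $h^\sharp$.

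For $v=p$, let $g$ be a primitive root modulo $p$ if $p$ is odd, and let $g=5$ if $p=2$. Choose linear forms $l_t$ and cubic forms $c_t$ with
\[l^\sharp=(y-x)\Bigl(y-\frac{x}{1+p}\Bigr)\Bigl(y-\frac xg\Bigr),\qquad c^\sharp=xy(x+py)(y-px)(y-p^2x).\]
For $v=\infty$, let the roots $x/y$ of $l^\sharp$ be $3,4,5$, and let those of $c^\sharp$ be $0,\infty,1,-1,2$. Consider the pencil
\begin{equation}\label{eq:pencil}
\epsilon\,l_t+f_t+c_t=0
\end{equation}
for small $\epsilon\neq0$. If $v=p$, we require that $\epsilon\in p^{2+(p-1)m}(g+p\zz_p)$ for some integer $m$. We also allow all coefficients of $l_t$, $f_t$ and $c_t$ to vary slightly. Together with small translations of the plane, this gives an open set of pencils.

By the implicit function theorem, the nine base points are distinct and defined over $\qq_v$. One is the origin. Three are at distance comparable to $|\epsilon|$ from it, in directions close to the roots of $l^\sharp$; here $l_0,l_1$ are independent because no two of these roots have product $\varpi$. The other five stay away from the origin, in directions close to the roots of $c^\sharp$. We thus obtain an open set of configurations $b$.

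Each root $d$ of $l^\sharp c^\sharp$ gives a section $\sigma_d$. For a root of $c^\sharp$ it is the base point. For a root of $l^\sharp$ it is the residual intersection with the line joining the base point to the origin.

Take a sequence of smooth members of such pencils, with $\epsilon\to0$, with coefficients converging to the chosen ones, and with parameters converging to some $t\in\pp^1(\qq_v)$. We claim that eventually the differences of the $\sigma_d$ and the origin generate a dense subgroup (if $v=p$), or a subgroup meeting every component (if $v=\infty$). By compactness of $\pp^1(\qq_v)$, this property then holds for all smooth members of all pencils in a nonempty open set. For a general rational pencil in that set, $\Lambda(t)$ is dense in $E_t(\qq_v)$ for all transcendental $t$, which proves the proposition.

For $v=\infty$, the curve $\eta^2=f_t^2-4\epsilon l_tc_t$ is a smoothing of two real circles that cross over $w$ and $w^*$. Each real component contains, apart from neighborhoods of the crossings, one of the two arcs of each circle. Since $ww^*=-1$, one of the pairs $\{0,\infty\}$ and $\{1,-1\}$ separates $w$ from $w^*$. So the $\sigma_d$ meet every component.

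For $v=p$, apply Lemma \ref{lem:tate} with $U=x-wy$ and $V=x-w^*y$, rescaling $U$ if $w=\infty$. If $d\neq w,w^*$, the parameter of $\sigma_d$ tends to
\[\zeta_d=\frac{d-w}{d-w^*},\]
up to a common factor. If $w\neq\infty$ and $c^\sharp(w,1)\,l^\sharp(w^*,1)\neq0$, the parameter of the origin is
\begin{equation}\label{eq:origin}
z_0=\epsilon\,\frac{c^\sharp(w,1)\,l^\sharp(w^*,1)}{p\,(w-w^*)^4}\,(1+o(1)).
\end{equation}
There are three cases.

\emph{Case 1: $v_p(t)<0$ or $t=\infty$.} The curve is split, and we may take $v_p(w)<0$ and $v_p(w^*)\geq2$. Then $\zeta_1/\zeta_{-p}$ has valuation $1$. For a unit $d$ we have $\zeta_1/\zeta_d=1+u(d-1)$ with $u\equiv1\pmod p$. The values $d=1+p$ and $d=g$ give topological generators of $\zz_p^\times$. So these ratios topologically generate $\qq_p^\times$.

\emph{Case 2: $v_p(t)=0$.} The curve is split, and we may take $v_p(w)=0$ and $v_p(w^*)=1$. We have $\zeta_\infty=1$ and $\zeta_0=w^2/p$. For $j=1,2$ we have $v_p(\zeta_{p^{-j}}-1)=j$, so these two elements topologically generate $1+p\zz_p$. By \eqref{eq:origin}, $z_0\zeta_0\in\epsilon p^{-2}(1+p\zz_p)$. Hence $z_0\zeta_0^{1+(p-1)m}$ is a unit congruent to $g$ modulo $p$, and this remains true with the actual parameter of $\sigma_0$ in place of $\zeta_0$. Again we obtain a dense subgroup of $\qq_p^\times$.

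\emph{Case 3: $v_p(t)>0$.} Now $w$ is a uniformizer of a ramified quadratic extension $L$, and the curve is the twist by $L$ of a Tate curve. Its group of $\qq_p$-points contains the norm one group $L^1$ with index at most $2$. With $\sigma_\infty$ as zero, the origin of the plane lies outside $L^1$ by Lemma \ref{lem:tate}(ii).

Identify $L^1$ with $L^\times/\qq_p^\times$, so that $\zeta_d$ is the class of $d-w$. This group is generated by $w$ and $G_0$, where $G_j$ is the image of $1+p^j\zz_pw$. Each $G_j/G_{j+1}$ has order $p$. For $j\geq1$, the binomial theorem shows that $p$th powers map $G_j\smallsetminus G_{j+1}$ into $G_{j+1}\smallsetminus G_{j+2}$. Since $\zeta_1\in G_0\smallsetminus G_1$ and $\zeta_1/\zeta_{1+p}\in G_1\smallsetminus G_2$, the elements $\zeta_0,\zeta_1,\zeta_{1+p}$ topologically generate $L^1$.

Finite sets of topological generators of $\qq_p^\times$ or $L^1$ remain so under small perturbations. This proves the claim.
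\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $b$ give a general pencil. Being $n_0$-regular is a constructible condition, so the reduction of the pencil is $n_0$-regular at almost all primes. By Proposition \ref{prop:large}, $\R_p=Y(\qq_p)$ for almost all $p$.

At any place $v$, the set $\R_v$ contains a neighborhood of each free point of $Z(\qq_v)$. Indeed, for nearby transcendental $t$ the group $\overline{\Lambda(t)}$ contains a neighborhood of $O$ of uniform size. So $\prod_v\R_v$ has nonempty interior, and Proposition \ref{prop:product} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathcal B$ from Lemma \ref{lem:codim} with $n=n_0$. Let $\mathcal B'\subset\Ad^{24}_\zz$ be the cone over $\mathcal B$, together with the loci where one of the eight vectors vanishes. Its generic fiber has codimension at least $2$. Choose $p_1\geq p_0$ so that $\mathcal B'(\ff_p)\neq\ff_p^{24}$ for all $p>p_1$. Consider the vectors $b\in\zz^{24}$ such that
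\begin{enumerate}[(a)]
\item $b\in\mathcal U_v$ for $v=\infty$ and for all primes $v\le p_1$, and
\item $b\bmod p\notin\mathcal B'$ for all $p>p_1$.
\end{enumerate}
After shrinking the sets $\mathcal U_v$, we may assume that their boundaries have measure zero. By the Ekedahl sieve (\cite{Ekedahl}, \cite[Lemmas 20 and 21]{PS}), the density of these vectors is the product of the local densities. All of the factors are positive, and they are $1-O(p^{-2})$ for large $p$, so the product is positive. The vectors that do not give general pencils have density zero.

For the remaining $b$, Propositions \ref{prop:large} and \ref{prop:small} give $\R_v=Y_b(\qq_v)$ at every place. By Proposition \ref{prop:product}, $\overline{Y_b(\qq)}=Y_b(\Ad_\qq)$. This set is nonempty because it contains $Z(\qq)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Weak weak approximation implies that the rational points are not thin, by the theorem of Colliot-Th\'el\`ene and Ekedahl \cite[Theorem 3.5.7]{Serre}. Let $M$ be the product of the primes at which $\mathcal Y$ is not smooth or $\R_p\neq Y_b(\qq_p)$. For $N$ prime to $M$, Hensel's lemma lifts any point of $\mathcal Y(\zz/N\zz)$ to $\prod_{p\mid N}\mathcal Y(\zz_p)$. By Proposition \ref{prop:product}, the lift can be approximated by a rational point.
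\end{proof}

\begin{thebibliography}{HHLV}

\bibitem[BHPT]{BHPT} F.~Bogomolov, L.~H.~Halle, F.~Pazuki and S.~Tanimoto, \emph{Abelian Calabi--Yau threefolds: N\'eron models and rational points}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[BT]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. \textbf{4} (2000).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BGS]{BGS} J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016).

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CZ13]{CZ13} P.~Corvaja and U.~Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. \textbf{15} (2013).

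\bibitem[CZ17]{CZ17} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017).

\bibitem[Dem]{Demeio} J.~L.~Demeio, \emph{Elliptic fibrations and Hilbert property}, arXiv:1808.09808.

\bibitem[Eke]{Ekedahl} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Pauli \textbf{40} (1991).

\bibitem[GV]{GV} A.~Garcia and J.~F.~Voloch, \emph{Fermat curves over finite fields}, J. Number Theory \textbf{30} (1988).

\bibitem[GuM]{GuM} R.~Gupta and M.~R.~Murty, \emph{Primitive points on elliptic curves}, Compositio Math. \textbf{58} (1986).

\bibitem[GvM]{GM} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{Non-thin rational points for elliptic K3 surfaces}, arXiv:2404.06844.

\bibitem[HV]{HV} C.~Hall and J.~F.~Voloch, \emph{Towards Lang--Trotter for elliptic curves over function fields}, Pure Appl. Math. Q. \textbf{2} (2006).

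\bibitem[HHLV]{HHLV} S.~Hashimoto, K.~Honigs, A.~Lamarche and I.~Vogt, \emph{A transcendental Brauer--Manin obstruction to weak approximation on a Calabi--Yau threefold}, with an appendix by N.~Addington, Res. Number Theory \textbf{8} (2022).

\bibitem[HBK]{HBK} D.~R.~Heath-Brown and S.~Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. \textbf{51} (2000).

\bibitem[Maz]{Mazur} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem[OS]{OS} K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli \textbf{40} (1991).

\bibitem[PS]{PS} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999).

\bibitem[Sch]{Schoen} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988).

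\bibitem[Ser]{Serre} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Suz]{Suzuki} F.~Suzuki, \emph{Higher-dimensional Calabi--Yau varieties with dense sets of rational points}, arXiv:2102.12966.

\bibitem[SD]{SD} P.~Swinnerton-Dyer, \emph{Density of rational points on certain surfaces}, Algebra Number Theory \textbf{7} (2013).

\end{thebibliography}

\end{document}
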